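\documentclass[10pt]{iopart}
\usepackage{cite}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\ab}{\bar\alpha_s}
\newcommand{\op}{\mathrm{op}}
\begin{document}

\title{Gluon shadowing and $J/\psi$ suppression from fan diagrams with
transverse dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Triple-Pomeron fan diagrams on a nucleus are summed for a Pomeron with
internal structure. The treatment covers the soft Pomeron with a non-zero
slope, and the leading-order BFKL Pomeron with the exact non-local vertex and
full impact parameter dependence. It is shown that, for positive initial
amplitudes, the shadowing ratio is exactly an average of Schwimmer factors
with a positive weight. The Schwimmer formula, with double scattering fixed by
diffraction, is therefore a lower bound. It is the first member of a sequence
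of two-sided bounds which converges geometrically, also in the saturation
region where the rescattering series diverges. The result is applied to
$J/\psi$ production in $pPb$ collisions at LHC.
\end{abstract}

\section{Introduction}
\label{sec1}

Quarkonia are among the main probes of the hot matter created in heavy-ion
collisions, and their yields can be interpreted only if the suppression caused
by cold nuclei is known. At collider energies the heavy pair is produced
coherently over the nucleus. Its yield then reflects the nuclear gluon density,
which at small $x$ is lower than the sum of the nucleon densities. Gribov theory
\cite{gribov,AGK} expresses the first term of this shadowing, the scattering on
two nucleons, through diffraction on a free nucleon. In a heavy nucleus the
terms with three and more nucleons are just as important, and this relation
does not fix them.

Tywoniuk {\it et al} \cite{source,Tyw07} took the double scattering from the
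HERA diffractive gluon density and summed the remaining terms with the formula
of Schwimmer \cite{schwimmer},
\beq
\label{eq:sch}
R^{Sch}(b)=\frac{1}{1+(A-1)f(x,Q^2)\,T_A(b)}\ .
\eeq
Here $T_A$ is the nuclear thickness normalized to unity, and $f$ is $4\pi$ times
the ratio of the forward diffractive to the inclusive gluon density, weighted
with the nuclear coherence form factor. They described the RHIC data on
$J/\psi$ and predicted $R_{pPb}\simeq 0.6$ at central and $0.5$ at forward
rapidity at LHC.

Equation (\ref{eq:sch}) is the sum of the fan diagrams only for a Pomeron
without transverse structure \cite{BKKMR}, and its accuracy has been judged by
comparison with other recipes. In the leading twist approach \cite{FGS,GS24},
reviewed recently in \cite{PG26}, the higher terms are governed by an effective
cross section taken from two models, whose difference sets the uncertainty
band. The known unitarity limits \cite{FGS,KLPS} follow from the geometry of
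overlapping nucleons and not from diffraction. In QCD the fans are summed by
the Balitsky-Kovchegov (BK) equation \cite{BK}. Its expansion in the number of
Pomerons was constructed in \cite{Kov00} for a uniform nucleus and was found to
diverge in the saturation region.

In this paper the exact form of the sum is found with the transverse dynamics
retained. In Sec.~\ref{sec2} the BK equation with impact parameter is written as
an operator Riccati equation, and the BFKL propagator is shown to preserve
operator positivity. In Sec.~\ref{sec3} we prove that the shadowing ratio is a
Stieltjes function of the coupling to the nucleus. This gives the sign of the
error of Eq.~(\ref{eq:sch}) and a convergent scheme of corrections with
guaranteed accuracy. Pad\'e bounds for Stieltjes functions are classical
\cite{baker} and have lately been used for other field theory quantities
\cite{boot}. What is new here, to our knowledge, is that the fan diagrams belong
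to this class. Quarkonium production is discussed in Sec.~\ref{sec4}.

\section{Fan diagrams in Gribov model and in QCD}
\label{sec2}

The sum $\Phi$ of the fan diagrams over a rapidity interval $Y$ obeys
\beq
\label{eq:fan}
\Phi(Y)=\lambda\,U(Y)\Phi_0-\int_0^Y\!\rmd y\;U(Y-y)
\bigl[\Phi(y)G(y)\Phi(y)\bigr]\ .
\eeq
Here $U$ is the Pomeron propagator, $G$ is the triple-Pomeron vertex and
$\Phi_0$ is the initial amplitude on the nucleus. The parameter $\lambda$ counts
the Pomerons attached to the nucleus, and its physical value is 1. Two cases
will be treated together.

(a) {\it Local vertex.} $\Phi$ and $G$ are bounded, uniformly continuous
functions of a variable $\xi$, which comprises the impact parameter and any
internal label of the Pomeron. They are regarded as multiplication operators,
and $\|\cdot\|$ is the supremum norm. An example is
$U(y)=\exp[y(\Delta+\alpha'\nabla_b^2)]$. Several Pomeron components with
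non-negative transition rates are also allowed. For one component and
$\alpha'=0$ this is the Schwimmer model, and the coherence form factor of
\cite{source} enters through the $y$ dependence of $G$.

(b) {\it Non-local vertex.} $\Phi$ is a Hilbert-Schmidt operator on functions of
the transverse position, $\|\Phi\|^2=\mathrm{Tr}\,\Phi^\dagger\Phi$, and $G$ is a
bounded operator. The sign $\ge$ refers to the order of Hermitian operators.

In both cases the operator norm satisfies $\|\Phi\|_\op\le\|\Phi\|$, and
$0\le\Phi\le\Phi'$ implies $\|\Phi\|\le\|\Phi'\|$. We require that
$\Phi_0\ge0$, that $G(y)\ge0$ be bounded and piecewise continuous in $y$, and
that $U$ be a strongly continuous semigroup with
\beq
\label{eq:pos}
\|U(y)\Phi\|\le \rme^{\omega y}\|\Phi\|\ ,\qquad
\Phi\ge0\ \Rightarrow\ U(y)\Phi\ge0\ ,
\eeq
where $\omega\ge 0$. For the examples in (a) the conditions (\ref{eq:pos}) are
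evident. We now show that leading-order QCD is an instance of (b).

With $\ab=\alpha_sN_c/\pi$ and $r_{ij}=|\br_i-\br_j|$, the BK equation for the
dipole amplitude $N_{12}=N(\br_1,\br_2)$ is
\beq
\label{eq:BK}
\partial_YN_{12}=\frac{\ab}{2\pi}\int\rmd^2r_3\,
\frac{r_{12}^2}{r_{13}^2r_{32}^2}
\left(N_{13}+N_{32}-N_{12}-N_{13}N_{32}\right).
\eeq
Let $\Phi$ be the operator with kernel $N_{12}/r_{12}^2$. After division by
$r_{12}^2$ the last term of Eq.~(\ref{eq:BK}) is the kernel of
$-(\ab/2\pi)\Phi^2$. This product structure is implicit in the conformal
three-Pomeron vertex \cite{braun}, and for a uniform nucleus it gives the
local equation in momentum space of \cite{Kov00}. The integral form of
Eq.~(\ref{eq:BK}) is thus Eq.~(\ref{eq:fan}) with $G=\ab/2\pi$.

The norm $\|\Phi\|^2=\int\rmd^2r_1\rmd^2r_2\,|N_{12}|^2/r_{12}^4$ is the one in
which Lipatov \cite{lipatov} diagonalized the linear part. His complete set
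consists of the M\"obius images of the kernels
\beq
\label{eq:eig}
r_{12}^{-1+2\rmi\nu}\,\rme^{\rmi k\theta}\ ,
\eeq
where $\theta$ is the azimuth of $\br_1-\br_2$, $k$ is an integer and $\nu$ is
real. On this set $U(y)=\exp[\ab y\chi(\zeta)]$, with
\beq
\chi(\zeta)=2\psi(1)-2\,\mathrm{Re}\,\psi(\zeta)\ ,\qquad
\zeta=\frac{1+|k|}{2}+\rmi\nu\ .
\eeq
Hence $U$ is strongly continuous and $\omega=4\ab\ln2$.

It remains to prove that {\it the BFKL propagator maps positive operators to
positive operators}. For $0<\varepsilon\le1/4$ let $V_\varepsilon$ act on kernels
as
\beq
\label{eq:V}
V_\varepsilon=2^{4\varepsilon}\rme^{4\varepsilon\psi(1)}\;
r_{12}^{-2\varepsilon}\,|\bp_1|^{-2\varepsilon}|\bp_2|^{-2\varepsilon}\,
r_{12}^{-2\varepsilon}\ ,
\eeq
where $\bp_j=-\rmi\nabla_j$. This is the known $R$-operator whose expansion
generates the BFKL Hamiltonian \cite{DKM,CDI}. Its integral kernel is a positive
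constant times
$r_{12}^{-2\varepsilon}r_{11'}^{2\varepsilon-2}r_{22'}^{2\varepsilon-2}
r_{1'2'}^{-2\varepsilon}$. The powers at each of the four points add up to $-2$,
so $V_\varepsilon$ commutes with M\"obius transformations, and it suffices to
apply it to (\ref{eq:eig}). On functions of $\br_1-\br_2$ the two middle factors
give $|\bp|^{-4\varepsilon}$. We use the Fourier transform formula
\beq
\fl
|\bp|^{-\beta}\,r^{-a}\rme^{\rmi k\theta}=2^{-\beta}\,
\frac{\Gamma(\frac{2-a+|k|}{2})\,\Gamma(\frac{a-\beta+|k|}{2})}
{\Gamma(\frac{a+|k|}{2})\,\Gamma(\frac{2-a+\beta+|k|}{2})}\;
r^{\beta-a}\rme^{\rmi k\theta}\ ,\qquad 0<\beta<\mathrm{Re}\,a<2\ ,
\eeq
with $\beta=4\varepsilon$ and $a=1+2\varepsilon-2\rmi\nu$. The eigenvalue is
\beq
\label{eq:v}
v_\varepsilon=\rme^{4\varepsilon\psi(1)}
\left|\frac{\Gamma(\zeta-\varepsilon)}{\Gamma(\zeta+\varepsilon)}\right|^2
=\exp\int_{-\varepsilon}^{\varepsilon}\rmd s\,\chi(\zeta+s)\ .
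\eeq
The integral kernel is symmetric and positive, and it has the positive
eigenfunction $1/r_{12}$. By the Schur test $V_\varepsilon$ is bounded. Now put
$\varepsilon=\ab y/2M$ and let $M\to\infty$. Then
$v_\varepsilon^M\to\exp(\ab y\chi)$, and $v_\varepsilon^M$ is uniformly bounded
because $\chi(\zeta+s)\le\chi(1/4)$. By dominated convergence
$V_\varepsilon^M\Phi\to U(y)\Phi$ in norm.

To see that $V_\varepsilon$ preserves positivity, replace $r_{12}^2$ by
$r_{12}^2+\eta^2$ and $\bp_j^2$ by $\bp_j^2+\eta^2$ in Eq.~(\ref{eq:V}). The
function $(r^2+\eta^2)^{-\varepsilon}$ is a positive superposition of Gaussians.
Multiplying the kernel by it therefore averages the operators
$\rme^{\rmi\mathbf{q}\cdot\br}\Phi\,\rme^{-\rmi\mathbf{q}\cdot\br}$ with a
positive weight. The middle factors send $\Phi$ to $K\Phi K$ with the bounded
Hermitian operator $K=(\bp^2+\eta^2)^{-\varepsilon}$. Both operations preserve
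$\Phi\ge0$. Since $K$ is a positive superposition of heat kernels, the
regularized integral kernel increases pointwise to that of $V_\varepsilon$ as
$\eta\to0$. Its action on $\Phi$ then converges in norm, again by dominated
convergence. A norm limit of positive operators is positive, which proves
(\ref{eq:pos}).

The condition $\Phi_0\ge0$ holds for the usual kinds of input. Let the dipole
cross section be $\sigma(r)=\int\rmd{\cal F}(l)\,[1-J_0(lr)]$, with any
non-negative unintegrated gluon density ${\cal F}$ for which $\sigma/r^2$ is square
integrable. The Fourier transform of $[1-J_0(lr)]/r^2$ is
$2\pi\,\theta(l-p)\ln(l/p)\ge0$. The additive initial condition
\beq
\label{eq:init}
N_{12}=\frac{A}{2}\,\sigma(r_{12})\sqrt{T_A(\br_1)\,T_A(\br_2)}
\eeq
therefore defines a positive Hilbert-Schmidt operator. So does the Glauber
amplitude $1-\exp(-AT_A\sigma/2)$ restricted to the disc of a cylindrical
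nucleus, because $\exp(-AT_A\sigma/2)$ is a positive definite function of
$\br_1-\br_2$. In that case $\lambda$ counts powers of the Glauber amplitude.

An observable is described by a {\it probe} $\ell$. By this we mean a continuous
linear functional which is non-negative on $\Phi\ge0$, or an increasing limit of
such functionals, with $0<\ell(U(Y)\Phi_0)<\infty$. In case (a) it is any
non-negative impact factor, at fixed or integrated $b$. In case (b) we take
$\ell(\Phi)=\mathrm{Tr}[w^{1/2}h\,w^{1/2}\Phi]$, where $w(\bp)\ge0$ is integrable
and $h(\br)\ge0$ is an integrable window in impact parameter. Letting $h$
increase to 1 gives minimum bias. The choice $w=\theta(Q^2-\bp^2)$ gives, up to a
constant, the gluon density of the fan calculus. The structure function $F_T$
of massless quarks is also a probe. Its weight $w$ is a positive superposition
of the Fourier transforms of $[arK_1(ar)]^2$, and these are non-negative because
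$arK_1(ar)$ has the transform $4\pi a^2/(p^2+a^2)^2$.

\section{Inelastic shadowing to all orders}
\label{sec3}

Iteration of Eq.~(\ref{eq:fan}) gives the rescattering series
$\Phi=\sum_{n\ge1}(-1)^{n-1}\lambda^n\Phi_n$, where $\Phi_1(Y)=U(Y)\Phi_0$ and
\beq
\label{eq:rec}
\Phi_n(Y)=\sum_{j=1}^{n-1}\int_0^Y\rmd y\;U(Y-y)
\bigl[\Phi_j\,G\,\Phi_{n-j}\bigr](y)\ .
\eeq
The shadowing ratio and the normalized rescattering terms are
\beq
R(\lambda)=\frac{\ell(\Phi)}{\lambda\,\ell(\Phi_1)}\ ,\qquad
m_n=\frac{\ell(\Phi_{n+1})}{\ell(\Phi_1)}\ ,
\eeq
so that formally $R=1-\lambda m_1+\lambda^2m_2-\dots$. We also need
\beq
\label{eq:Z}
Z(Y)=\int_0^Y\rmd y\,q(y)\ ,\qquad
q=\|\Phi_1^{1/2}G\,\Phi_1^{1/2}\|_\op\ .
\eeq
This quantity is finite and involves the linear evolution only. In QCD,
$Z\le\|\Phi_0\|(\rme^{\omega Y}-1)/(8\pi\ln2)$. The main result is the following.

{\it For all $\lambda>0$ and $Y$, Eq.~(\ref{eq:fan}) has a unique bounded
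solution, and $0\le\Phi\le\lambda\Phi_1$. For every probe there is a probability
measure $\mu$ on $[0,Z]$, independent of $\lambda$, such that}
\beq
\label{eq:main}
R(\lambda)=\int_0^Z\frac{\rmd\mu(t)}{1+\lambda t}\ ,\qquad
m_n=\int_0^Zt^n\,\rmd\mu(t)\ .
\eeq

The proof has four steps. The first concerns the vertex alone. For a bounded
$H\ge0$ define
\beq
S_H(\Phi)=\Phi\,(1+H\Phi)^{-1}\ .
\eeq
This is the parallel addition known from the theory of passive networks
\cite{AD}. If $\Phi\ge0$, then
$S_H(\Phi)=\Phi^{1/2}(1+\Phi^{1/2}H\Phi^{1/2})^{-1}\Phi^{1/2}$. Together with the
identity $S_H=\Phi-\Phi HS_H$, used twice, this gives
\beq
\label{eq:S}
0\le S_H(\Phi)\le\Phi\ ,\qquad
\|S_H(\Phi)-\Phi+\Phi H\Phi\|\le\|H\|_\op^2\,\|\Phi\|^3\ .
\eeq
For complex $\lambda$ outside $(-\infty,0]$ introduce the closed convex cone
\beq
{\cal C}_\lambda=\{P+\lambda P'\ :\ P\ge0,\ P'\ge0\}\ .
\eeq
If $\Phi=P+\lambda P'$ belongs to it, the numerical range of
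$H^{1/2}\Phi H^{1/2}$ lies in the closed sector spanned by 1 and $\lambda$. This
sector does not contain $-1$. Hence $1+H^{1/2}\Phi H^{1/2}$ is invertible, and so
is $1+H\Phi$. With $W=(1+H\Phi)^{-1}$ one has $W^\dagger(1+\Phi^\dagger H)=1$, and
therefore
\beq
\label{eq:key}
S_H(\Phi)=W^\dagger\bigl(P+\Phi^\dagger H\Phi\bigr)W
+\lambda\,W^\dagger P'W\ \in\ {\cal C}_\lambda\ .
\eeq
The vertex thus preserves ${\cal C}_\lambda$. By (\ref{eq:pos}) the propagator
preserves it as well.

In the second step the solution is built from these two operations. Divide
$[0,Y]$ at the points $y_i=i\delta$, $\delta=Y/M$, and put $\Psi_0=\lambda\Phi_0$,
\beq
\label{eq:scheme}
\Psi_{i+1}=\frac1\delta\int_0^\delta\rmd s\;U(\delta-s)\,
S_{\delta G(y_i+s)}\bigl(U(s)\Psi_i\bigr)\ .
\eeq
By induction $\Psi_i$ lies in ${\cal C}_\lambda$ and is holomorphic in the cut
$\lambda$ plane. For $\lambda>0$, Eq.~(\ref{eq:S}) gives
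$0\le\Psi_i\le\lambda\Phi_1(y_i)$. Define $\Psi(y)=U(y-y_i)\Psi_i$ for
$y_i\le y<y_{i+1}$. Its norm is at most $L=\lambda\rme^{\omega Y}\|\Phi_0\|$. The
second relation in (\ref{eq:S}) turns Eq.~(\ref{eq:scheme}) into
\beq
\Psi_{i+1}=U(\delta)\Psi_i-\int_{y_i}^{y_{i+1}}\rmd y\;U(y_{i+1}-y)
[\Psi G\Psi](y)+O(\delta^2)\ .
\eeq
Summing over $i$, we see that $\Psi(y)$ satisfies Eq.~(\ref{eq:fan}) up to
$O(\delta)$, uniformly on $[0,Y]$. Suppose two functions bounded by $L$ satisfy
that equation with errors $e_1$ and $e_2$. By the Gronwall inequality they differ
by at most $(e_1+e_2)\exp(2LY\rme^{\omega Y}\sup\|G\|_\op)$. Hence $\Psi$
converges uniformly to a solution as $\delta\to0$. The same estimate proves
uniqueness, and the inequalities $0\le\Phi\le\lambda\Phi_1$ pass to the limit.

The third step uses two standard facts \cite{SSV}. A function which is
non-negative for $\lambda>0$, holomorphic in the cut plane and such that
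$\mathrm{Im}\,\lambda\cdot\mathrm{Im}\,R\le0$ is a Stieltjes function,
\beq
\label{eq:stj}
R(\lambda)=\frac{\alpha}{\lambda}+\beta+\int_{(0,\infty)}
\frac{\rmd\varsigma(s)}{\lambda+s}\ ,\qquad
\alpha,\ \beta,\ \rmd\varsigma\ge0\ .
\eeq
Moreover, a finite pointwise limit on $\lambda>0$ of Stieltjes functions is a
Stieltjes function. Let $\ell$ be continuous. Since $\Psi_M=P+\lambda P'$, the
function $\ell(\Psi_M)/\lambda=\ell(P)/\lambda+\ell(P')$ has the required sign of
the imaginary part. It is therefore a Stieltjes function, and so is the limit
$R(\lambda)$. Equation (\ref{eq:fan}) and the bound on $\Phi$ give $R(0+)=1$, so
$\alpha=0$. Put $t=1/s$ and $\rmd\mu=\rmd\varsigma/s$, and assign the mass
$\beta$ to $t=0$. This gives the first formula of (\ref{eq:main}), so far with a
probability measure on $[0,\infty)$.

The last step bounds the support. We claim that at each rapidity
\beq
\label{eq:ind}
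-Z^{n-1}\Phi_1\le\Phi_n\le Z^{n-1}\Phi_1\ .
\eeq
This is trivial for $n=1$. If it holds for $j<n$, then
$\Phi_j=\Phi_1^{1/2}X_j\Phi_1^{1/2}$ with Hermitian $X_j$ and
$\|X_j\|_\op\le Z^{j-1}$. The sum of the brackets in Eq.~(\ref{eq:rec}) equals
\beq
\Phi_1^{1/2}\Bigl[\,\sum_jX_j\,\Phi_1^{1/2}G\,\Phi_1^{1/2}X_{n-j}\Bigr]
\Phi_1^{1/2}\ .
\eeq
The operator in the middle is Hermitian, and its norm is at most
$(n-1)qZ^{n-2}$. The sum therefore lies between $\pm(n-1)qZ^{n-2}\Phi_1(y)$.
Applying $U(Y-y)$ and integrating, with $q=\rmd Z/\rmd y$, we obtain
(\ref{eq:ind}). It follows that $\|\Phi_n\|\le3Z^{n-1}\|\Phi_1\|$. For
$\lambda Z<1$ the series converges in norm, and by uniqueness its sum is $\Phi$.
Differentiating $R$ at $\lambda=0+$ shows that the $m_n$ are the moments of $\mu$.
Since $m_n\le Z^n$ for all $n$, the measure is confined to $[0,Z]$. Finally, take
an increasing limit of probes. The values on $\Phi$ and $\Phi_n$ converge,
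because these operators are bounded by multiples of $\Phi_1$. The measures on
the fixed interval $[0,Z]$ have a weakly convergent subsequence. This completes
the proof.

Nothing more can be said about $\mu$ in general. Any probability measure on
$[0,Z]$ arises in case (a) from $\xi=t$, $U=1$, $\Phi_0=1$, $G=t/Y$ and
$\ell(\Phi)=\int\Phi\,\rmd\mu$. The Schwimmer model corresponds to a measure
concentrated at one point.

Equation (\ref{eq:main}) explains the divergence met in \cite{Kov00}. The radius
of convergence in $\lambda$ is at most $1/m_1$, so the physical series diverges
whenever $m_1>1$. All singularities, however, lie on the negative $\lambda$ axis,
and the divergent series still determines $R$. To make this quantitative, put
$\lambda=1$ and define
\begin{eqnarray}
\label{eq:Rm}
R_n^-=\max_p\int\bigl[2p-(1+t)p^2\bigr]\rmd\mu\ ,\\
\label{eq:Rp}
R_n^+=1-\max_p\int t\,\bigl[2p-(1+t)p^2\bigr]\rmd\mu\ ,
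\end{eqnarray}
where $p(t)$ runs over real polynomials of degree less than $n$. These are the
Pad\'e approximants $[n-1/n]$ and $[n/n]$ \cite{baker}. They are computed by
linear algebra from $m_1,\dots,m_{2n-1}$ and $m_1,\dots,m_{2n}$ respectively.
With $\Pi=1-(1+t)p$, completing the square gives
\beq
\label{eq:err}
R-R_n^-=\min_\Pi\int\frac{\Pi^2\,\rmd\mu}{1+t}\ ,\qquad
R_n^+-R=\min_\Pi\int\frac{t\,\Pi^2\,\rmd\mu}{1+t}\ .
\eeq
Here $\Pi$ is any polynomial of degree at most $n$ with $\Pi(-1)=1$. Choose
$\Pi={\cal T}_n(1-2t/Z)/{\cal T}_n(1+2/Z)$, where ${\cal T}_n$ is the Chebyshev
polynomial. On $[0,Z]$ it obeys $|\Pi|\le2\rho^n$, with $\rho$ defined below. The
two errors are then at most $4\rho^{2n}R$ and $4\rho^{2n}(1-R)$. Thus
\beq
\label{eq:conv}
\fl
R_1^-\le R_2^-\le\dots\le R\le\dots\le R_2^+\le R_1^+\ ,\qquad
R_n^+-R_n^-\le4\rho^{2n}\ ,\qquad
\rho=\frac{\sqrt{1+Z}-1}{\sqrt{1+Z}+1}\ .
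\eeq
The convergence is geometric at every rapidity and for every probe, including
those deep in the saturation region. The first pair of bounds is
\beq
\label{eq:first}
\frac{1}{1+m_1}\ \le\ R\ \le\ \frac{1}{1+m_1}
+\frac{m_1\,(m_2-m_1^2)}{(1+m_1)(m_1+m_2)}\ .
\eeq
The left side is the Schwimmer formula. By Eq.~(\ref{eq:err}) it is exact if and
only if $\mu$ is concentrated at one point, that is, if $m_2=m_1^2$. Any other
transverse dynamics weakens the shadowing at fixed double scattering.

For a local vertex an upper bound can be given without knowing $m_2$. {\it
Suppose that in case (a) $\Phi_2\le D\,\Phi_1$ for all $\xi$ and all $y\le Y$. Then}
\beq
\label{eq:cat}
\frac{1}{1+m_1}\ \le\ R\ \le\ 1-m_1\,c^2(D)\ ,\qquad
c(D)=\frac{2}{1+\sqrt{1+4D}}\ .
\eeq
To prove this, put $\Theta=\Phi_1-c^2\Phi_2$. Since $c=1-Dc^2$, we have
$\Theta\ge c\,\Phi_1$, and hence $J=G(\Theta^2-c^2\Phi_1^2)\ge0$. The difference
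$d=\Theta-\Phi$ obeys $d=\int\rmd y\,U(Y-y)[J-G(\Theta+\Phi)d]$. For any constant
$\kappa$ this is equivalent to
\beq
d(Y)=\int_0^Y\rmd y\;\rme^{-\kappa(Y-y)}U(Y-y)
\bigl[J+\{\kappa-G(\Theta+\Phi)\}\,d\,\bigr]\ .
\eeq
If $\kappa\ge G(\Theta+\Phi)$, every term of the convergent iteration of this
equation is non-negative. Thus $\Phi\le\Theta$, which gives (\ref{eq:cat}).

The upper bound cannot be improved. Take a Pomeron with two states. The first
has $G=0$ and amplitude 1. The second obeys
$\partial_y\Phi=\gamma(1-\Phi-D\Phi^2)$ with $\Phi(0)=1$. For it $\Phi_1=1$ and
$\Phi_2=D(1-\rme^{-\gamma y})$, while $\Phi\to c$ as $\gamma\to\infty$. A probe
giving the second state the weight $m_1/D$ attains the bound in this limit.

The same example illustrates Eq.~(\ref{eq:conv}). For $m_1=D=1$ the exact ratio
is $(\sqrt5-1)/2=0.618$, and the rescattering series is $1-1+2-5+14-\dots$. The
Schwimmer formula gives $1/2$. Each further term supplies a new bound:
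$R_1^+=2/3$, $R_2^-=3/5$ and $R_2^+=5/8$.

\section{Nuclear suppression of heavy quarkonium}
\label{sec4}

We keep the physical assumptions of \cite{source}. The first two terms of the
series are identified with the measured inclusive and diffractive gluon
densities. Pomeron loops and repeated attachments to one nucleon are regarded as
absorbed in those densities. For a nucleus much larger than the range of the
Pomeron, the Gribov relation then reads
\beq
\label{eq:m1}
m_1=f(x,Q^2)\,\tau(b)\ ,\qquad \tau=(A-1)\,T_A(b)\ ,
\eeq
and $R_1^-$ coincides with Eq.~(\ref{eq:sch}). Leading-order DGLAP evolution to a
higher scale is a positive average over parton species and momentum fractions,
so it preserves the form (\ref{eq:main}).

With nuclear absorption neglected, the $J/\psi$ yield is proportional to the
product of the gluon densities of the colliding nuclei,
\beq
\label{eq:RAB}
R^{J/\psi}_{AB}(\mathbf{b})=
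\frac{\int\rmd^2s\;T_A(\mathbf{s})\,T_B(\mathbf{b}-\mathbf{s})\,
R_A(\mathbf{s},x_1)\,R_B(\mathbf{b}-\mathbf{s},x_2)}
{\int\rmd^2s\;T_A(\mathbf{s})\,T_B(\mathbf{b}-\mathbf{s})}\ .
\eeq
The right side increases with $R_A$ and $R_B$. Inserting $R_n^-$ or $R_n^+$
therefore gives lower and upper bounds which converge to the full result. In
particular, within these assumptions, the curves of \cite{source} are lower
bounds on the nuclear modification factor at every centrality and rapidity,
whatever the internal structure of the Pomeron.

This also distinguishes the fans from the leading twist models. At the same
double scattering, and with the real part neglected, those models can reach
down to the eikonal value $(1-\rme^{-2m_1})/2m_1$ \cite{FGS,GS24}. For $m_1=2$ this
is $0.245$, whereas no sum of fans can lie below $1/3$.

There is a further test which needs no diffractive data. In a large nucleus with
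an additive initial condition, changing the thickness is the same as changing
$\lambda$. Equation (\ref{eq:main}) and the Schwarz inequality give
\beq
\label{eq:slope}
-\frac{\rmd\ln R}{\rmd\ln\tau}
=1-\frac1R\int\frac{\rmd\mu}{(1+t)^2}\ \le\ 1-R\ .
\eeq
The eikonal formula violates this inequality at every thickness, because
$\sinh m_1>m_1$.

For an estimate of the upper side we use Eq.~(\ref{eq:cat}). It requires a local
vertex and one more assumption, namely that no state of the Pomeron diffracts
more than a black disc, $\sigma^D\le\sigma^{tot}/2$ \cite{pumplin}. With an
exponential $t$ slope $B$ this means $D=f_{max}\tau$, where $f_{max}=2\pi B$. The
value $B=6$~GeV$^{-2}$ used in \cite{GS24} gives $f_{max}=1.47$~fm$^2$. For a
uniform sphere with central thickness $\tau_0$, the minimum bias average is
$3\int_0^1s^2\rmd s$ with $\tau=\tau_0s$. Writing $u=f\tau_0$, $a=4f_{max}\tau_0$
and $z=\sqrt{1+a}$, we find
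\begin{eqnarray}
\label{eq:mb}
\frac{3}{2u}-\frac{3}{u^2}+\frac{3\ln(1+u)}{u^3}\ \le\ R_{pA}^{J/\psi}\ \le\
1-\frac{f}{f_{max}}\,(1-\bar c)\ ,\\
\bar c=\frac{12}{a^3}\left(\frac{z^5}{5}-\frac{z^3}{3}+\frac{2}{15}\right)
-\frac3a\ .
\end{eqnarray}
For lead with radius $1.2A^{1/3}$~fm one has $\tau_0=1.96$~fm$^{-2}$ and
$\bar c=0.50$. The predictions $0.6$ and $0.5$ of \cite{source} correspond to
$u=0.92$ and $u=1.39$. The same diffractive input therefore allows
\begin{eqnarray}
0.60\le R_{pPb}^{J/\psi}\le0.84\qquad\mbox{at central rapidity,}\\
0.50\le R_{pPb}^{J/\psi}\le0.76\qquad\mbox{at forward rapidity.}
\end{eqnarray}
These numbers are an illustration, since they rest on rounded inputs and a
uniform sphere. The forward value of about $0.7$ measured at $5.02$~TeV
\cite{alice} lies above the Schwimmer prediction and inside the interval. The
width of the intervals reflects the fact that $f$ and $f_{max}$ do not determine
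the triple scattering. Once the Pomeron dynamics is specified,
Eqs.~(\ref{eq:rec}) and (\ref{eq:conv}) narrow them to any accuracy.

\section{Conclusions}
\label{sec5}

We have shown that the sum of triple-Pomeron fan diagrams on a nucleus is a
positive average of Schwimmer factors. This holds for a soft Pomeron with any
slope and any number of components coupled by non-negative transition rates. It
also holds for the leading-order BK equation with full impact parameter
dependence and a positive initial kernel. The Schwimmer formula is a lower bound
on the nuclear gluon ratio, and its error is bounded by the triple scattering
term. The rescattering series, although divergent for a dense nucleus, yields
upper and lower bounds which converge geometrically.

The analysis does not include Pomeron loops, vertices with more than three
Pomerons, the real part of the amplitude or higher-order corrections to the BK
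kernel. For $J/\psi$ it describes shadowing only, without absorption or energy
loss. A suppression stronger than Eq.~(\ref{eq:sch}), or a violation of
Eq.~(\ref{eq:slope}), would signal effects of this kind or a failure of the
assumptions made in Sec.~\ref{sec4}.

\end{document}
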